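\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{ques}[subsubsection]{Question}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exa}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}

\title{\large\textbf{Unboundedness of the Number of Singular Points\\ on Fano Varieties of Picard Number One}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Singular points on Fano threefolds}

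\subsection{Introduction}

A del Pezzo surface of Picard number one with quotient singularities can have very complicated singular points, but it can have only a few of them. Keel and McKernan bounded their number by five [KMc], and Belousov obtained the sharp bound four [B]. We show that there is no such bound in any dimension greater than two.

We work over $\mathbb{C}$ and use the terminology of [KM]. A \textbf{Fano variety} is a projective variety $X$ with klt singularities and $-K_X$ ample. For a point $\eta\in X$, not necessarily closed, $\mld(\eta,X)$ is the smallest log discrepancy of a divisor with centre $\overline{\eta}$. An isolated singular point $P$ is non-canonical exactly when $\mld(P,X)<1$.

\begin{defn}
A normal projective variety of dimension $n$ is a \emph{rational homology $\mathbb{P}^n$} if it has the same Betti numbers as $\mathbb{P}^n$.
\end{defn}

Liu and Xie proved that a Fano surface $X$ has at most $2\rho(X)+2$ singular points. They posed the next two questions, which arose in discussions with Cascini, Hacon, Han and Jiang [LX, Questions 5.3, 5.4].

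\begin{ques}[Isolated points]\label{q1}
Is the number of isolated non-terminal singular points of a Fano variety bounded in terms of its dimension and Picard number?
\end{ques}

\begin{ques}[Codimension two]\label{q2}
Is the number of codimension two components of the singular locus of a Fano variety bounded in terms of its dimension and Picard number?
\end{ques}

Both answers are positive for surfaces and for $\mathbb{Q}$-factorial toric varieties [LX]. Terminal points are left out of question \ref{q1} because of an example of Chen Jiang [LX, 5.2], which is the closest earlier result that we know. A general hypersurface of degree $6k+3$ in $\mathbb{P}(1,3,3,3k+1,3k+2)$ has $2k+1$ terminal points of type $\frac13(1,1,2)$, and two further singular points.

For surfaces there is a sharper bound under topological assumptions. The \textbf{algebraic Montgomery--Yang problem}, formulated by Koll\'ar [Ko], asserts that a rational homology $\mathbb{P}^2$ with quotient singularities and simply connected smooth locus has at most three singular points. Hwang and Keum proved this for Fano surfaces [HK]; see [JPP] for the general case. The problem comes from circle actions on $S^5$ with finitely many non-free orbits. On homotopy $7$-spheres the number of such orbits is unbounded [MY], but those actions are built by differential topology, and the construction does not give algebraic quotients.

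The paper is arranged as follows.
\begin{enumerate}
\item In 1.2 we collect some facts on quotients.
\item In 1.3 we construct a graded ring $R$ of dimension four. Our threefold is $\Proj R$.
\item In 1.4 and 1.5 we find its singularities.
\item In 1.6 we compute its canonical class and its Betti numbers, and the fundamental group of its smooth locus.
\item In 1.7 we prove \textbf{theorems \ref{A} and \ref{B}}, and in 1.8 we write out the smallest case.
\item Section 2 treats higher dimensions (\textbf{theorem \ref{C}}).
\end{enumerate}

These are the main results.

\begin{thm}\label{A}
For every even integer $N\geq 4$ there is a rational Fano threefold $X$ with the following properties.
\begin{description}
\item[$\diamond$] $\Sing X$ consists of exactly $N+1$ points. They are cyclic quotient singularities of pairwise coprime orders.
\item[$\diamond$] $X$ is a rational homology $\mathbb{P}^3$. In particular it is $\mathbb{Q}$-factorial of Picard number one.
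\item[$\diamond$] The smooth locus of $X$ is simply connected.
\item[$\diamond$] At least $N-1$ of the singular points are non-canonical. For each $0<\epsilon\leq 1$, at most $5/\epsilon$ of the singular points have $\mld\geq\epsilon$.
\end{description}
\end{thm}

The proof is in 1.7. Thus the assumptions of the algebraic Montgomery--Yang problem give no bound in dimension three, even for Fano varieties.

\begin{thm}\label{B}
For every $\ell\in\mathbb{N}$ and $\epsilon>0$ there is a Fano threefold $X$ with cyclic quotient singularities such that $\Sing X$ contains at least $\ell$ curves with $\mld<\epsilon$ at their generic points. Moreover $X$ is a rational homology $\mathbb{P}^3$ with simply connected smooth locus.
\end{thm}

This is also proved in 1.7.

\begin{thm}\label{C}
Let $n\geq 3$, $\ell\in\mathbb{N}$ and $\epsilon>0$. There are $\mathbb{Q}$-factorial Fano varieties $V$ and $V'$ of dimension $n$ and Picard number one such that
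\begin{description}
\item[$\diamond$] $V$ has at least $\ell$ isolated cyclic quotient singularities with $\mld<\epsilon$;
\item[$\diamond$] $\Sing V'$ has at least $\ell$ components of codimension two with $\mld<\epsilon$ at their generic points.
\end{description}
\end{thm}

The proof is in section 2.

\begin{cor}
Questions \ref{q1} and \ref{q2} have negative answers in every dimension $n\geq 3$, already for Picard number one. The answers remain negative if we fix $\epsilon>0$ and count only singularities which are not $\epsilon$-lc.
\end{cor}

Here $\epsilon$ only selects the singularities to be counted. If the whole variety is required to be $\epsilon$-lc, then both numbers are bounded, since such Fano varieties form a bounded family [Bi].

\begin{rem}[The method]
The cone $\Spec R$ is a two-parameter smoothing of a cone over a cycle of $N$ rational curves. The nodes of the cycle give $N$ singular points of $X$. The complement of the cycle in $X$ is fibred over a line, with $N$ degenerate fibres. The cycle adds $N$ to the Euler number and each degenerate fibre subtracts one, so the Betti numbers can stay fixed as $N$ grows.

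The equations are of a known kind. They are the exchange relations of a rank two cluster algebra of affine type with coefficients [FZ], together with the linear recurrence that holds in this type [SZ]. Relations of this shape appear in Mori's work on flips [M] and in the diptych varieties of Brown and Reid [BR]. Smoothings of cones over cycles are studied in [GHK], and Coughlan and Ducat constructed Fano threefolds from rank two cluster algebras of finite type [CD]. What we add is a choice of coefficients and of grading. All the identities that we need are proved below.
\end{rem}

\subsection{Preliminaries}

\begin{defn}
A point has \emph{type} $\frac1d(c_1,\dots,c_n)$ if its germ is analytically isomorphic to the germ at the origin of $\mathbb{C}^n/\mu_d$, where $\mu_d$ acts with weights $c_1,\dots,c_n$.
\end{defn}

Suppose that this action is free in codimension one. By the toric formula for discrepancies [R], the mld at the origin is at most the sum of the entries of any vector with positive entries in the lattice $\mathbb{Z}^n+\mathbb{Z}\cdot\frac1d(c_1,\dots,c_n)$.

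\begin{lem}\label{mld}
Let $a>b\geq 1$ and $h\geq 1$ be integers with $a-b+h=4$, and let $d\geq 4a^2$. Let $P$ be a point of type $\frac1d(2a,-2b,2h,1,\dots,1)$, where the weight $1$ occurs $r\geq 0$ times and the action is free in codimension one. Then the mld at $P$ is at most
\[(8+r)\Big(\frac1{2a}+\frac1{4a^2}\Big).\]
\end{lem}

\begin{proof}
Choose $t\in\frac1d\mathbb{Z}$ with $\frac1{2a}<t\leq\frac1{2a}+\frac1d$. Then $2bt\leq 1-\frac1a+\frac{2b}{4a^2}<1$. So the lattice vector $(2at-1,\,1-2bt,\,2ht,\,t,\dots,t)$ has positive entries. Their sum is $(8+r)t$.
\end{proof}

\begin{lem}\label{quot}
Let $R=\bigoplus_{k\geq0}R_k$ be a finitely generated graded domain with $R_0=\mathbb{C}$, and let $W$ be the complement of the vertex in $\Spec R$. Assume that $W$ is normal and that $\Gm$ acts freely outside a subset of codimension at least two. Put $X=\Proj R=W/\Gm$.
\begin{enumerate}
\item If $W$ is klt then so is $X$. If $W$ is smooth then $X$ has cyclic quotient singularities, and $\Sing X$ is the image of the set of points with non-trivial stabiliser.
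\item If the canonical sheaf of $W$ has a generator $\omega$ which is homogeneous of degree $q>0$, then $-K_X$ is ample.
\item $\Cl(X)\otimes\mathbb{Q}$ has dimension one if and only if $\Cl(W)$ is a torsion group.
\end{enumerate}
\end{lem}

\begin{proof}
Take $0\neq f\in R_k$ with $k>0$. It defines an ample $\mathbb{Q}$-Cartier Weil divisor $H$ on $X$. The complement of $H$ is the quotient of the slice $\{f=1\}$ by $\mu_k$, which acts freely in codimension one. The action map $\Gm\times\{f=1\}\to W$ is \'etale. This gives (1), by [KM, 5.20] and the absence of reflections.

For (2), contract $\omega$ with the Euler vector field, take the $k$-th tensor power and divide by $f^q$. The result descends to a rational pluricanonical form on $X$ with divisor $-qH$.

Finally, $W\to X$ is a $\Gm$-torsor outside codimension two, so $\Cl(W)\otimes\mathbb{Q}$ is the quotient of $\Cl(X)\otimes\mathbb{Q}$ by $\mathbb{Q}H$. This gives (3).
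\end{proof}

\begin{rem}\label{pure}
If $X$ is projective with quotient singularities then $H^i(X,\mathbb{Q})$ is pure of weight $i$ [D, 8.2.4]. Its Betti numbers are therefore determined by its Hodge--Deligne polynomial, and so by its class $[X]$ in the Grothendieck ring of varieties. We write $\LL=[\mathbb{A}^1]$.
\end{rem}

\subsection{The graded ring}

Fix an even integer $N=2m\geq 4$ and put $\tau=3N-2$. The construction has two more parameters: an odd integer $c>0$ and a positive multiple $M$ of $\tau!$. Let $J=\{j_1<\dots<j_N\}$, where
\[j_1=-\tau-c,\qquad j_i=(i-1)M\quad(2\leq i\leq N).\]
Let $S=\mathbb{C}[u,v]$ with $\deg u=2$ and $\deg v=6$. For $k\in\mathbb{Z}$ define $b_k\in S$ by
\[b_{j_1}=u,\qquad b_{j_i}=v-iu^3\quad(2\leq i\leq N),\qquad b_k=1\quad(k\notin J).\]
Any two of the curves $b_j=0$, $j\in J$, meet only at the origin. Put $e_j=\frac12\deg b_j$, so that $\sum_j e_j=\tau$. From now on, sums and products indexed by $j$ run over $J$. Put
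\[\Pi=\prod_j b_j,\qquad p_k=\prod_{j<k}b_j,\qquad q_k=\prod_{j>k}b_j,\qquad a_{k,l}=\prod_j b_j^{\dist(j,[k,l])}.\]
Define polynomials $T_n\in S[\theta]$ by $T_{-1}=0$, $T_0=1$ and $T_{n+1}=\theta T_n-\Pi T_{n-1}$.

\begin{lem}\label{rel}
In a rational function field in two variables over $\mathbb{C}(u,v)$ there are elements $\theta$ and $x_k$, $k\in\mathbb{Z}$, such that any two consecutive $x_k$ generate the field over $\mathbb{C}(u,v)$, and
\begin{align}
\theta x_k&=p_kx_{k-1}+q_kx_{k+1},\label{r1}\\
x_kx_l&=\Big(\prod_{k<j<l}b_j\Big)x_{k+1}x_{l-1}+a_{k,l}T_{l-k-2}\qquad(l\geq k+2),\label{r2}\\
\theta x_kx_{k+1}&=p_{k+1}x_k^2+q_kx_{k+1}^2+a_{k,k+1}.\label{r3}
\end{align}
\end{lem}

\begin{proof}
Let $y_0,y_1$ be the two variables. Put $\kappa=\prod_jb_j^{-j}$ and
\[\theta=\frac{y_1^2+\Pi y_0^2+\kappa}{y_0y_1}.\]
Define $y_k$ for all $k\in\mathbb{Z}$ by $y_{k+1}=\theta y_k-\Pi y_{k-1}$. Then $y_0y_2-y_1^2=\kappa$, and the recurrence gives
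\[y_ky_{k+2}-y_{k+1}^2=\Pi(y_{k-1}y_{k+1}-y_k^2).\]
Hence $y_ky_{k+2}-y_{k+1}^2=\Pi^k\kappa$. More generally,
\begin{equation}\label{r4}
y_ky_l-y_{k+1}y_{l-1}=\Pi^k\kappa\,T_{l-k-2}\qquad(l\geq k+1),
\end{equation}
because the two sides satisfy the same recurrence in $l$ and agree for $l=k+1$ and $l=k+2$.

Now put $x_k=g_ky_k$, where $g_k=\prod_jb_j^{\max(j-k,0)}$. We have $g_k=q_kg_{k+1}$ and $\Pi=p_kq_{k-1}$. Multiplying the recurrence by $g_k$ gives \eqref{r1}. Multiplying \eqref{r4} by $g_kg_l$ gives \eqref{r2}, since
\[\max(j-k,0)+\max(j-l,0)+k-j=\dist(j,[k,l]).\]
A special case of \eqref{r2} is
\begin{equation}\label{r5}
x_{k-1}x_{k+1}=b_kx_k^2+a_{k-1,k+1}.
\end{equation}
By induction in both directions, \eqref{r5} shows that consecutive $x_k$ generate the field. To get \eqref{r3}, multiply \eqref{r1} with index $k+1$ by $x_k$, and use \eqref{r5} with index $k+1$ and the identity $q_{k+1}a_{k,k+2}=a_{k,k+1}$.
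\end{proof}

We now introduce the grading. Put
\[d_k=\sum_je_j|k-j|-\tau.\]
Then $d_{k+1}-d_k=\sum_{j\leq k}e_j-\sum_{j>k}e_j$, and so
\begin{gather*}
\deg p_k+d_{k-1}=\tau+d_k=\deg q_k+d_{k+1},\\
\deg a_{k,k+1}=\tau+d_k+d_{k+1}.
\end{gather*}
Give $x_0$ and $x_1$ the degrees $d_0$ and $d_1$. By \eqref{r3}, $\theta$ is homogeneous of degree $\tau$. By \eqref{r1}, each $x_k$ is homogeneous of degree $d_k$.

Put $j_0=-\infty$ and $j_{N+1}=+\infty$. For $j_i\leq k<j_{i+1}$ we have $d_{k+1}-d_k=2s_i$, where
\[s_0=-(3m-1),\qquad s_i=3(i-m)-1\quad(1\leq i\leq N).\]
No $s_i$ is divisible by $3$, and $0<|2s_i|\leq\tau$. In particular $2s_i$ divides $M$.

\begin{lem}\label{deg}
Every $d_k$ is odd and at least $\tau^2$. Moreover $d_{j_i}\equiv c\pmod M$ for $i\geq2$, and $d_{j_1}\equiv 2$, $d_{j_1+1}\equiv0\pmod 3$.
\end{lem}

\begin{proof}
The congruences follow directly from the definition of $d_k$. Thus $d_{j_2}$ is odd, and the differences $d_{k+1}-d_k$ are even. Finally $d_k\geq j_N-j_1-\tau\geq M\geq\tau^2$.
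\end{proof}

\begin{defn}
Let $R$ be the $S$-algebra generated by $\theta$ and all the $x_k$. Let $W$ be the complement of the vertex in $\Spec R$, and put $X=\Proj R$. Let $\pi=(u,v):W\to\mathbb{A}^2$ and $W_0=\pi^{-1}(0)$.
\end{defn}

We have $p_k=1$ for $k\leq j_1$ and $q_k=1$ for $k\geq j_N$. So by \eqref{r1}, $R$ is generated by $u,v,\theta$ and the $x_k$ with $j_1\leq k\leq j_N$. Hence $R$ is a finitely generated, positively graded domain of dimension four, and $X$ is a projective threefold.

\subsection{Local structure away from the origin}

For $j\in J$ let $U_j\subset\mathbb{A}^2$ be the open set where $b_l\neq0$ for all $l\neq j$. These sets cover $\mathbb{A}^2\setminus\{0\}$.

\begin{lem}\label{chart1}
Put $x=x_j$ and $y=x_{j+1}$. Then $\pi^{-1}(U_j)$ is the hypersurface
\begin{equation}\label{conic}
\theta xy=\alpha x^2+\beta y^2+\gamma
\end{equation}
in $U_j\times\mathbb{A}^3$, where $\alpha=p_{j+1}$, $\beta=q_j$ and $\gamma=a_{j,j+1}$. The functions $\alpha/b_j$, $\beta$ and $\gamma$ are units on $U_j$. The morphism $\pi$ is smooth and surjective over $\mathbb{A}^2\setminus\{0\}$.
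\end{lem}

\begin{proof}
On $U_j$ the function $q_k$ is a unit for $k\geq j$, and $p_k$ is a unit for $k\leq j$. So is $a_{j,j+1}$. By \eqref{r1}, the localised ring is generated over $\mathcal{O}(U_j)$ by $\theta,x,y$. These satisfy \eqref{conic}, by \eqref{r3}. The equation is irreducible, being linear in $\theta$ with coprime coefficients. As $R$ is a domain of dimension four, there are no further relations.

Apply $x\partial_x+y\partial_y$ to $\theta xy-\alpha x^2-\beta y^2-\gamma$. On the hypersurface the result equals $2\gamma\neq0$. Hence all the fibres are smooth surfaces.
\end{proof}

\begin{lem}\label{stab1}
The group $\Gm$ acts freely on $W\setminus W_0$ except along one orbit. This orbit gives a point $Q\in X$ of type $\frac13(1,2,1)$.
\end{lem}

\begin{proof}
The element $-1\in\Gm$ fixes $u,v,\theta$ and changes the sign of every $x_k$. It has no fixed point on \eqref{conic}, since $\gamma\neq0$. As $\deg u=2$, the action is free where $u\neq0$.

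If $u=0$ we may assume that $v=1$. A stabiliser is then a subgroup of $\mu_6$ not containing $-1$, so it lies in $\mu_3$. Use lemma \ref{chart1} with $j=j_1$. The fibre over $(0,1)$ is $\theta xy=y^2+1$, and by lemma \ref{deg} the group $\mu_3$ acts on $(u,\theta,x,y)$ with weights $(2,1,2,0)$. Its fixed points are given by $\theta=x=0$ and $y^2=-1$. These two points are exchanged by $-1$. At either of them, $u,\theta,x$ are local coordinates on the slice $v=1$.
\end{proof}

\subsection{Local structure over the origin}

\begin{lem}\label{chart2}
For each $k$, the ring $R[x_k^{-1}]$ is the quotient of $S[x_k^{\pm1},x_{k-1},x_{k+1}]$ by the single relation \eqref{r5}. The open sets $\{x_k\neq0\}$ cover $W_0$.
\end{lem}

\begin{proof}
Once $x_k$ is inverted, \eqref{r1} expresses $\theta$ in the stated generators. Then \eqref{r2} expresses every $x_l$, by induction on $|l-k|$. The relation \eqref{r5} is irreducible, so by dimension it is the only one.

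On $W_0$ all the $b_j$ with $j\in J$ vanish, and $T_n=\theta^n$. Hence \eqref{r2} gives
\begin{equation}\label{ends}
x_{j_1}x_{j_N}=\theta^{\,j_N-j_1-2}\qquad\text{on }W_0.
\end{equation}
If all the $x_k$ vanished at a point of $W_0$, then $\theta$ would vanish too, and the point would be the vertex.
\end{proof}

At most one element of $J$ lies in $[k-1,k+1]$, so $a_{k-1,k+1}\in(u,v)^2$. Thus on $W_0$ the relation \eqref{r5} becomes
\[x_{k-1}x_{k+1}=x_k^2\quad(k\notin J),\qquad x_{k-1}x_{k+1}=0\quad(k\in J).\]
In both cases $W_0\cap\{x_kx_{k+1}\neq0\}$ is a torus $\Gm^2$ with coordinates $x_k,x_{k+1}$. By the first equation, this subset is the same for all $k$ with $j_i\leq k<j_{i+1}$. We call it $\Theta_i$, for $0\leq i\leq N$. For $1\leq i\leq N$ put
\[O_i=W_0\cap\{x_{j_i}\neq0,\ x_{j_i-1}=x_{j_i+1}=0\}\simeq\Gm.\]
This is a single orbit.

\begin{lem}\label{cycle}
We have $\Theta_0=\Theta_N$, and $W_0$ is the disjoint union of $O_1,\dots,O_N$ and $\Theta_1,\dots,\Theta_N$.
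\end{lem}

\begin{proof}
By lemma \ref{chart2} and the two equations above, $W_0$ is the union of all the $O_i$ and $\Theta_i$. On $W_0$ the relation \eqref{r1} gives
\[\theta x_{j_1}=x_{j_1-1},\qquad\theta x_{j_N}=x_{j_N+1},\qquad\theta x_k=0\quad(j_1<k<j_N).\]
Together with \eqref{ends}, this shows that $\Theta_0=W_0\cap\{\theta\neq0\}=\Theta_N$. It also shows that $\theta$ vanishes on $\Theta_1,\dots,\Theta_{N-1}$ and on every $O_i$.

At a point of $W_0$ with $\theta=0$, the last term of \eqref{r2} vanishes for all $k$ and $l$. So $x_kx_l=0$ whenever an element of $J$ lies strictly between $k$ and $l$. Hence on $\Theta_i$, for $1\leq i<N$, the non-zero $x_k$ are exactly those with $j_i\leq k\leq j_{i+1}$. On $O_i$ we have $x_{j_i\pm1}=0$, and \eqref{r2} shows that $x_{j_i}$ is the only non-zero $x_k$. Therefore the listed sets are disjoint.
\end{proof}

Let $P_i\in X$ be the image of $O_i$, and let $C_i\simeq\Gm$ be the image of $\Theta_i$, for $1\leq i\leq N$. Put $h_1=3$ and $h_i=1$ for $i\geq2$. Then $s_i-s_{i-1}+h_i=4$ for all $i$.

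\begin{lem}\label{stab2}
The variety $W$ is smooth. Moreover:
\begin{description}
\item[$\diamond$] The stabiliser along $O_i$ has order $d_{j_i}$, and $P_i$ has type
\[\tfrac1{d_{j_i}}(-2s_{i-1},\,2s_i,\,2h_i).\]
\item[$\diamond$] The stabiliser along $\Theta_i$ has order $n_i=\gcd(c,s_i)$, and the points of $C_i$ have type $\frac1{n_i}(1,3,0)$.
\end{description}
\end{lem}

\begin{proof}
By lemma \ref{chart1}, smoothness needs to be checked only along $W_0$. We use lemma \ref{chart2}.

Near $O_i$ take $k=j_i$. Since $a_{k-1,k+1}\in(u,v)^2$, the equation \eqref{r5} can be solved locally for $u$ if $i=1$, and for $v$ if $i\geq2$. So $W$ is smooth there. The slice $x_k=1$ has local coordinates $x_{k-1}$, $x_{k+1}$ and the remaining one of $u,v$. Modulo $d_k$, their degrees are $-2s_{i-1}$, $2s_i$ and $2h_i$.

Near $\Theta_i$ take $j_i\leq k<j_{i+1}$ and solve \eqref{r5} for $x_{k-1}$. So $W$ is smooth there, with coordinates $u,v,x_k,x_{k+1}$. The stabiliser has order $\gcd(d_k,d_{k+1})=\gcd(d_k,2s_i)$. Modulo $2s_i$, the number $d_k$ is constant for $j_i\leq k\leq j_{i+1}$. This range contains some $j_l$ with $2\leq l\leq N$, so the constant is $c$, by lemma \ref{deg}. As $c$ is odd, the order is $n_i$. The stabiliser acts on $(u,v)$ with weights $(2,6)$, and $n_i$ is odd.
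\end{proof}

In particular the action on $W$ is free outside codimension two, so lemma \ref{quot} applies to $X$.

\subsection{Global structure}

\begin{thm}\label{global}
For all choices of $N$, $c$ and $M$, the threefold $X$ is a rational Fano variety with cyclic quotient singularities. It is a rational homology $\mathbb{P}^3$, and its smooth locus is simply connected.
\end{thm}

\begin{proof}
The singularities are cyclic quotients by lemmas \ref{quot} and \ref{stab2}. We prove the other statements in three steps.

\begin{enumerate}
\item \textbf{The canonical class.} By \eqref{r5}, the form
\[\omega=du\wedge dv\wedge\frac{dx_k}{x_k}\wedge\frac{dx_{k+1}}{x_{k+1}}\]
does not depend on $k$. For $k=j\in J$ it is, up to sign, the residue form of the smooth hypersurface \eqref{conic}. So it is regular and nowhere zero on $W\setminus W_0$. The same holds on $W$, because $W_0$ has codimension two. Its degree is $8$. By lemma \ref{quot}, $X$ is Fano.

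\item \textbf{The Betti numbers.} We divide $X$ into three parts. Note that the open set $\{u\neq0\}\subset X$ is the quotient of the slice $\{u=1\}\subset W$ by $\pm1$.

The first part is $\{\Pi\neq0\}$. It lies over $Z=\mathbb{A}^1\setminus\{2,\dots,N\}$, with coordinate $v$. It is the quotient of \eqref{conic} by $(x,y)\mapsto(-x,-y)$, and here $\alpha\beta\gamma\neq0$. The subset $xy\neq0$ is the product of $Z$ and a two-dimensional torus. In particular $X$ is rational. The subset $x=0$ is the quotient of $\{\beta y^2+\gamma=0\}\times\mathbb{A}^1_\theta$ by the sign change of $y$, so it is $Z\times\mathbb{A}^1$. The same holds for the subset $y=0$, which is disjoint from it. So the class of the first part is
\[(\LL-N+1)\big((\LL-1)^2+2\LL\big)=(\LL-N+1)(\LL^2+1).\]

The second part is the locus where exactly one $b_j$ vanishes. It has $N$ pieces. Each is the quotient of a surface $\theta xy=\beta y^2+\gamma$ by a diagonal action of $\mu_2$ or $\mu_6$. On such a surface $y\neq0$. The subset $x\neq0$ is a torus, and so is its quotient. The subset $x=0$ consists of two lines exchanged by $-1$, so its quotient is $\mathbb{A}^1$. Thus each piece has class $(\LL-1)^2+\LL=\LL^2+1-\LL$.

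The third part is $W_0/\Gm$. By lemma \ref{cycle} its class is $N+N(\LL-1)=N\LL$.

Adding up, we get
\begin{align*}
[X]&=(\LL-N+1)(\LL^2+1)+N(\LL^2+1-\LL)+N\LL\\
&=(\LL+1)(\LL^2+1)=[\mathbb{P}^3].
\end{align*}
By remark \ref{pure}, $X$ is a rational homology $\mathbb{P}^3$.

\item \textbf{The fundamental group.} The smooth locus of $X$ is the base of a $\Gm$-bundle whose complement in $W$ has codimension at least two. So it suffices to show that $\pi_1(W)$ is trivial.

Let $U=\{\Pi\neq0\}\subset\mathbb{A}^2$ and use \eqref{conic} over $U$. The open subset $xy\neq0$ is $U\times\Gm^2$. As $W$ is smooth, we get a surjection $\pi_1(U)\times\mathbb{Z}^2\to\pi_1(W)$. In a fibre over $U$, the curves $x=0$ and $y=0$ are non-empty, reduced and disjoint. Small loops around them generate $\mathbb{Z}^2$ and are contractible in the fibre. So the surjection factors through $\pi_1(U)$.

The group $\pi_1(U)$ is normally generated by one meridian for each of the irreducible curves $b_j=0$. Take a small disc in $W$ transversal to the divisor $b_j=0$ at a general point. Its boundary lies in $U\times\Gm^2$ and is contractible in $W$. It projects to such a meridian, because $\pi$ is smooth at that point. Hence $\pi_1(W)$ is trivial.\qedhere
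\end{enumerate}
\end{proof}

\subsection{Choice of the parameters}

For $i\neq m+1$ the numbers $s_{i-1}$ and $s_i$ have the same sign. Put $a_i=\max(|s_{i-1}|,|s_i|)$. Up to the order of the weights, $P_i$ is then a point as in lemma \ref{mld} with $a=a_i$ and $r=0$. The inequality $d_{j_i}\geq\tau^2\geq4a_i^2$ holds by lemma \ref{deg}. Explicitly, $a_1=3m-1$ and
\[a_i=3(m-i)+4\quad(2\leq i\leq m),\qquad a_i=3(i-m)-1\quad(m+2\leq i\leq N).\]

\begin{proof}[Proof of theorem \ref{A}]
Take $c=1$. By lemmas \ref{stab1} and \ref{stab2}, $\Sing X=\{P_1,\dots,P_N,Q\}$. In view of theorem \ref{global}, it remains to estimate the mlds and to make the orders coprime.

For $i\neq m+1$, lemma \ref{mld} gives
\[\mld(P_i,X)\leq\frac4{a_i}+\frac2{a_i^2}<\frac5{a_i}.\]
We have $a_i\geq5$ unless $i=m$. The point $P_{m+1}$ has type $\frac1d(1,2,1)$ with $d=d_{j_{m+1}}$, so its mld is at most $4/d<1$. Hence every $P_i$ with $i\neq m$ is non-canonical.

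The numbers $a_i$ with $i\neq1,m+1$ are distinct integers, each at least $4$. At most $5/\epsilon-3$ of them are smaller than $5/\epsilon$. Allowing for $P_1$, $P_{m+1}$ and $Q$, at most $5/\epsilon$ singular points have $\mld\geq\epsilon$.

Now we choose $M$. The orders of the $P_i$ are
\[d_{j_1}=A_1M+B,\qquad d_{j_i}=A_iM+1\quad(i\geq2),\]
where the integers
\[A_1=\tfrac32N(N-1),\qquad B=\tau^2-\tau-1,\qquad A_i=i-1+3\sum_{l=2}^N|i-l|\]
do not depend on $M$. For distinct $i,i'\geq2$ we have
\[A_i-A_{i'}=(i-i')\big(1+3(i+i'-2-N)\big)\neq0.\]
Also $A_iB-A_1\neq0$ for $i\geq2$, because $B>A_1$. Choose $M$ divisible by $\tau!$ and by all these non-zero integers.

A prime dividing two of the $d_{j_i}$ divides $(A_i-A_{i'})M$ or $A_iB-A_1$, so it divides $M$. This is impossible, since one of the two orders is congruent to $1$ modulo $M$. Finally, $Q$ has order $3$, and no $d_{j_i}$ is divisible by $3$, by lemma \ref{deg}.
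\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
Take $M=\tau!$ and let $c$ be the largest odd divisor of $M$. If $i-m$ is even then $s_i$ is odd, so $n_i=|s_i|$. Suppose also that $i\neq m$, so that $n_i>1$. By lemma \ref{stab2}, $X$ is singular along $C_i$ with transversal type $\frac1{n_i}(1,3)$. The mld at the generic point of $C_i$ is therefore at most $4/|3(i-m)-1|$. For $N$ large this is less than $\epsilon$ for at least $\ell$ such values of $i$. The other statements are in theorem \ref{global}.
\end{proof}

\subsection{An example}

\begin{exa}
Let $N=4$ and $c=1$. Then $\tau=10$ and $(s_0,\dots,s_4)=(-5,-4,-1,2,5)$. The five singular points have types
\begin{gather*}
\tfrac1{18M+89}(5,-4,3),\qquad\tfrac1{10M+1}(4,-1,1),\qquad\tfrac1{8M+1}(1,2,1),\\
\tfrac1{12M+1}(-2,5,1),\qquad\tfrac13(1,2,1).
\end{gather*}
The second and the last are terminal, and the other three are non-canonical. The orders are pairwise coprime for $M=109\cdot347\cdot10!$.
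\end{exa}

\begin{rem}
In the situation of theorem \ref{A}, the link $W/\mathbb{R}_{>0}$ is a simply connected $7$-manifold. By the Gysin sequence it is a rational homology sphere. Its natural circle action has exactly $N+1$ non-free orbits, with stabilisers of pairwise coprime orders. We do not claim that it is a homotopy sphere.
\end{rem}

\section{Singular points in higher dimensions}

We deduce theorem \ref{C} by taking weighted cones over the threefolds of section 1. Let $\overline{R}$ be the normalisation of $R$ and put $Y=\Spec\overline{R}$. The ring $\overline{R}$ is positively graded, and the complement of the vertex in $Y$ is the smooth variety $W$.

\begin{lem}\label{cone}
The variety $Y$ is klt, its canonical sheaf is generated by $\omega$, and $\Cl(Y)$ is a torsion group.
\end{lem}

\begin{proof}
The form $\omega$ generates the canonical sheaf on $W$, hence on $Y$. The weighted blow up of the vertex is
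\[f:Y'=(W\times\mathbb{A}^1)/\Gm\longrightarrow Y,\qquad(p,t)\mapsto t\cdot p,\]
where $\Gm$ acts on $t$ with weight $-1$. The variety $Y'$ has quotient singularities, and the only exceptional divisor is $F=\{t=0\}$. Since $\omega$ has degree $8$ and the action on $W$ is generically free, $K_{Y'}=f^*K_Y+7F$. So $Y$ is klt.

The threefold $X$ is $\mathbb{Q}$-factorial, with $b_2(X)=1$ and $H^1(X,\mathcal{O}_X)=0$. Hence $\Cl(X)\otimes\mathbb{Q}$ has dimension one, and $\Cl(Y)=\Cl(W)$ is torsion by lemma \ref{quot}.
\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
Put $r=n-3$ and take new variables $w_1,\dots,w_r$, each of degree $c$. Let
\[X_r=\Proj\overline{R}[w_1,\dots,w_r].\]
By lemma \ref{cone}, $Y\times\mathbb{A}^r$ is klt and has torsion class group. Its canonical sheaf has a generator of degree $8+rc$, and $\Gm$ acts on it freely outside codimension two. By lemma \ref{quot}, $X_r$ is a Fano variety of dimension $n$ and $\Cl(X_r)\otimes\mathbb{Q}$ has dimension one. So $X_r$ is $\mathbb{Q}$-factorial of Picard number one.

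For $V$ we take $X_r$ with the parameters of theorem \ref{A}, so that $c=1$. The orbit $O_i\times\{0\}$ gives a point of type
\[\tfrac1{d_{j_i}}(-2s_{i-1},\,2s_i,\,2h_i,\,1,\dots,1).\]
All the weights are coprime to $d_{j_i}$, because $P_i$ is an isolated singularity of $X$. So this point is an isolated singularity of $V$. For $i\neq m+1$ its mld is at most $(8+r)/a_i$, by lemma \ref{mld}. For $N$ large this is less than $\epsilon$ for at least $\ell$ values of $i$.

For $V'$ we take $X_r$ with the parameters of theorem \ref{B}. Since $n_i$ divides $c$, the stabiliser along $\Theta_i\times\mathbb{A}^r$ is $\mu_{n_i}$. The images of these sets are disjoint, irreducible and of codimension two, and the transversal type along the $i$-th one is $\frac1{n_i}(1,3)$. We conclude as in the proof of theorem \ref{B}.
\end{proof}

\section{List of notation and terminology}

\begin{tabular}{l p{10cm}}
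\textbf{Fano} & \emph{Projective and klt, with ample anticanonical divisor.}\\[4pt]
$\mld(\eta,X)$ & \emph{The minimal log discrepancy of $X$ at $\eta$.}\\[4pt]
$\mu_d$ & \emph{The group of $d$-th roots of unity.}\\[4pt]
$\LL$ & \emph{The class of $\mathbb{A}^1$ in the Grothendieck ring of varieties.}\\[4pt]
$N,c,M$ & \emph{The parameters of the construction; $N=2m$ and $\tau=3N-2$. See 1.3.}\\[4pt]
$d_k,\ s_i$ & \emph{The degree of $x_k$, and half the slopes of $k\mapsto d_k$.}\\[4pt]
$W,\ W_0$ & \emph{The punctured cone over $X$, and its subset $u=v=0$.}\\[4pt]
$P_i,\ C_i$ & \emph{The points and curves which make up $W_0/\Gm$. See 1.5.}\\[4pt]
$Q$ & \emph{The singular point of $X$ outside $W_0/\Gm$. See \ref{stab1}.}
\end{tabular}

\section{References}

\begin{description}
\item[{[B]}] G. Belousov; \emph{The maximal number of singular points on log del Pezzo surfaces.} J. Math. Sci. Univ. Tokyo 16 (2009), 231--238.

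\item[{[Bi]}] C. Birkar; \emph{Singularities of linear systems and boundedness of Fano varieties.} Ann. of Math. 193 (2021), 347--405.

\item[{[BR]}] G. Brown, M. Reid; \emph{Diptych varieties, I.} Proc. London Math. Soc. 107 (2013), 1353--1394.

\item[{[CD]}] S. Coughlan, T. Ducat; \emph{Constructing Fano 3-folds from cluster varieties of rank 2.} Compos. Math. 156 (2020), 1873--1914.

\item[{[D]}] P. Deligne; \emph{Th\'eorie de Hodge, III.} Publ. Math. IH\'ES 44 (1974), 5--77.

\item[{[FZ]}] S. Fomin, A. Zelevinsky; \emph{Cluster algebras I: Foundations.} J. Amer. Math. Soc. 15 (2002), 497--529.

\item[{[GHK]}] M. Gross, P. Hacking, S. Keel; \emph{Mirror symmetry for log Calabi--Yau surfaces I.} Publ. Math. IH\'ES 122 (2015), 65--168.

\item[{[HK]}] D. Hwang, J. Keum; \emph{Algebraic Montgomery--Yang problem: the log del Pezzo surface case.} J. Math. Soc. Japan 66 (2014), 1073--1089.

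\item[{[JPP]}] W. Jo, J. Park, K. Park; \emph{The algebraic Montgomery--Yang problem.} arXiv:2607.06686.

\item[{[KMc]}] S. Keel, J. McKernan; \emph{Rational curves on quasi-projective surfaces.} Mem. Amer. Math. Soc. 140 (1999), no. 669.

\item[{[Ko]}] J. Koll\'ar; \emph{Is there a topological Bogomolov--Miyaoka--Yau inequality?} Pure Appl. Math. Q. 4 (2008), 203--236.

\item[{[KM]}] J. Koll\'ar, S. Mori; \emph{Birational geometry of algebraic varieties.} Cambridge University Press, 1998.

\item[{[LX]}] J. Liu, L. Xie; \emph{Number of singular points on projective surfaces.} arXiv:2103.04522.

\item[{[M]}] S. Mori; \emph{On semistable extremal neighborhoods.} Adv. Stud. Pure Math. 35 (2002), 157--184.

\item[{[MY]}] D. Montgomery, C. T. Yang; \emph{Differentiable pseudo-free circle actions on homotopy seven spheres.} Lecture Notes in Math. 298, Springer, 1972, 41--101.

\item[{[R]}] M. Reid; \emph{Young person's guide to canonical singularities.} Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.

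\item[{[SZ]}] P. Sherman, A. Zelevinsky; \emph{Positivity and canonical bases in rank 2 cluster algebras of finite and affine types.} Mosc. Math. J. 4 (2004), 947--974.
\end{description}

\end{document}
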